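\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}_{\Delta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\large The Cauchy problem for the logarithmic Laplacian:\\[2mm]
unconditional uniqueness and exact lifespan}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
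\end{center}

\begin{abstract}
Let $\LL$ be the operator with symbol $2\ln|\xi|$. We determine all the solutions of
$$\partial_tu+\LL u=0\quad\text{in }(0,T)\times\R^N,$$
with no sign condition and no growth bound uniform in time. Every solution has an initial trace $f$ and is determined by it. Its lifespan equals the algebraic decay rate of the classical heat flow $e^{s\Delta}f$ in $L^1(\R^N,(1+|x|)^{-N}\dd x)$. The nonnegative solutions are exactly the Riesz potentials of the measures of an explicit class, and the nontrivial ones cannot be continued beyond $t=\frac N2$. Sign-changing solutions can: the lifespan is $\frac{N+k}2$ when the first nonzero moment of $f$ has order $k$. Finally, uniqueness persists when the equation is dropped on a Borel set of times if and only if this set is countable.
\end{abstract}

\tableofcontents

\section{Introduction}

For $N\ge1$, Chen and Weth \cite{CW} introduced the logarithmic Laplacian
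\begin{equation}\label{def}
\LL u(x)=c_N\int_{\R^N}\frac{u(x)1_{B_1(x)}(y)-u(y)}{|x-y|^N}\dd y+\rho_Nu(x),
\end{equation}
with $c_N=\pi^{-N/2}\Gamma(\frac N2)$ and $\rho_N=2\ln2+\frac{\Gamma'}{\Gamma}(\frac N2)+\Gamma'(1)$, and proved that its Fourier symbol is $2\ln|\xi|$. The integral converges absolutely at infinity exactly when $u$ belongs to
$$\sL=L^1(\R^N,w\dd x),\qquad w(x)=(1+|x|)^{-N}.$$
This paper deals with the equation
\begin{equation}\label{eq}
\partial_tu+\LL u=0\quad\text{in }(0,T)\times\R^N,\qquad 0<T\le\infty,
\end{equation}
and with the initial condition $u(0,\cdot)=f$.

For the heat equation, Widder \cite{W} showed that nonnegative solutions are given by the Gaussian kernel. Without a sign condition uniqueness fails \cite{T}, even among solutions which are bounded in $x$ at each fixed time \cite{CK}. Widder's theorem has been extended to the fractional Laplacian \cite{BPSV,BSV} and to other L\'evy operators \cite{GQSV}. These results do not apply to $\LL$, whose kernel is not integrable at infinity.

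Equation \eqref{eq} was studied by Chen and V\'eron \cite{CV}, who identified its kernel
$$\cP_{\ln}(t,x)=\frac{\Gamma(\frac N2-t)}{\pi^{N/2}4^t\,\Gamma(t)}\,|x|^{2t-N},\qquad 0<t<\tfrac N2 .$$
Their main result \cite[Theorem 1.3]{CV} assumes that $T\le\frac N2$ and that $f$ is continuous, nonnegative and satisfies
\begin{equation}\label{CVcond}
\int_{\R^N}(1+|y|)^{2T-N}|f(y)|\dd y<\infty .
\end{equation}
It shows that $\cP_{\ln}(t,\cdot)*f$ is the only nonnegative strong solution. They also prove uniqueness for weak solutions whose tails are integrable in time with a weight stronger than $w$, and they show that a nonnegative strong solution has a trace $\mu$ with $u\ge\cP_{\ln}*\mu$. Uniqueness for signed strong solutions is stated in \cite[Corollary 1.4]{CV} as a consequence of linearity. However, the time integrability of the tails is deduced there from positivity, so the argument does not cover an arbitrary sign-changing solution.

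More recently, Chen, Chen, Hauer and Wang \cite{CCHW} studied nonnegative mild solutions of semilinear versions of \eqref{eq}. In the linear case they showed that $\cP_{\ln}*f$ has lifespan $\frac12\min\{a,N\}$ if $f\asymp(1+|x|)^{-a}$. Smoothing estimates for this convolution are discussed in \cite{dPLQR}, and the conjecture of \cite{CV} on the stationary fundamental solution in dimensions $1$ and $2$ was settled in \cite{L,KL}. To our knowledge, all the previous work on \eqref{eq} is confined to $t<\frac N2$ and to data for which the convolution with $\cP_{\ln}$ converges absolutely.

We remove all these restrictions. The traces of sign-changing solutions need not be functions, so we use the distributional counterpart of $\sL$. For integers $m\ge0$ put
$$\|\phi\|_m=\max_{|\alpha|\le m}\sup_{\R^N}\frac{|\partial^\alpha\phi|}{w},\qquad
\|f\|_m^*=\sup\big\{|\ip f\varphi|:\varphi\in C_c^\infty(\R^N),\ \|\varphi\|_m\le1\big\},$$
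$$\M=\big\{f\in\cD'(\R^N):\ \|f\|^*_m<\infty\text{ for some }m\big\}.$$
Thus $\M$ consists of the finite sums of derivatives of Radon measures $\mu$ with $\int w\dd|\mu|<\infty$, and $\|f\|_0^*=\|f\|_{\sL}$ for $f\in\sL$. We show in Section 2 that $\ip f{\LL\varphi}$ and $(-\Delta)^\tau f$, $\tau\ge0$, are well defined for $f\in\M$.

\begin{definition}\label{sol}
(a) A \emph{strong solution} of \eqref{eq} is a function $u$ such that $u$ and $\partial_tu$ are continuous in $(0,T)\times\R^N$, $u(t)\in\sL$ for each $t$, and \eqref{eq} holds at every point. The integral \eqref{def} may be a principal value at $y=x$.

(b) A \emph{weak solution} is a function $u\in L^1_{loc}((0,T);\sL)$ such that $\iint u\,(-\partial_t\zeta+\LL\zeta)\dd x\dd t=0$ for all $\zeta\in C_c^\infty((0,T)\times\R^N)$.

(c) A \emph{generalized solution} is a map $u:(0,T)\to\cD'(\R^N)$ such that $u(t)\in\M$ for all but countably many $t$ and, for each $\varphi\in C_c^\infty(\R^N)$, the function $t\mapsto\ip{u(t)}\varphi$ is locally absolutely continuous with
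$$\frac{\mathrm d}{\mathrm dt}\ip{u(t)}\varphi=-\ip{u(t)}{\LL\varphi}\quad\text{for a.e. }t.$$
The solution has \emph{initial trace} $f$ if $u(t)\to f$ in $\cD'(\R^N)$ as $t\to0^+$.
\end{definition}

Notions (a) and (b) contain the strong and weak solutions of \cite{CV}. In (b), the condition $u\in L^1_{loc}((0,T);\sL)$ says only that the integrals converge absolutely. In (a) and (c), nothing is assumed on how the norm of $u(t)$ depends on $t$.

\begin{proposition}\label{notions}
Strong solutions are generalized solutions. So are weak solutions, after modification on a null set of times.
\end{proposition}

We always identify a weak solution with this modification. For $f\in\M$ and $s>0$ the classical heat flow $e^{s\Delta}f$ belongs to $\sL$, and we define
\begin{equation}\label{Tstar}
T^*(f)=\liminf_{s\to\infty}\frac{-\ln\|e^{s\Delta}f\|_{\sL}}{\ln s}\in[0,\infty].
\end{equation}
Our main result is the following.

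\begin{theorem}\label{main}
Let $N\ge1$ and $0<T\le\infty$.

(i) Every generalized solution $u$ of \eqref{eq} has an initial trace $f\in\M$. Moreover $u(t)\in\M$ and $(-\Delta)^tu(t)=f$ for every $t\in(0,T)$.

(ii) A distribution $f$ is the initial trace of a generalized solution in $(0,T)$ if and only if $f\in\M$ and $T\le T^*(f)$. This solution is unique, and it is
\begin{equation}\label{uf}
u_f(t)=\frac1{\Gamma(t)}\int_0^\infty s^{t-1}e^{s\Delta}f\dd s,\qquad 0<t<T^*(f).
\end{equation}

(iii) If $f$ is a measure with $\int w\dd|f|<\infty$, then $u_f\in C((0,T^*(f));\sL)$ and $u_f$ is a weak solution. If $f\in C(\R^N)\cap\sL$, then $u_f$ is a strong solution, and $u_f(t)\to f$ locally uniformly as $t\to0^+$.

(iv) If $T\le\frac N2$ and $f$ is a measure with $\int(1+|y|)^{2T-N}\dd|f|<\infty$, then $T^*(f)\ge T$ and $u_f(t)=\cP_{\ln}(t,\cdot)*f$ for $0<t<T$.
\end{theorem}

In particular there is no analogue of the examples of \cite{T,CK}.

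\begin{corollary}\label{uniq}
Two strong solutions of \eqref{eq} which have the same initial trace, or which agree at one time, are identical.
\end{corollary}

For nonnegative solutions we obtain the complete form of Widder's theorem.

\begin{theorem}\label{widder}
Let $u\ge0$ be a nontrivial strong, weak or generalized solution of \eqref{eq}. Then $T\le\frac N2$, the initial trace of $u$ is a nonnegative Radon measure $\mu\ne0$ such that
\begin{equation}\label{adm}
\int_{\R^N}(1+|y|)^{2t-N}\dd\mu(y)<\infty\quad\text{for all }t<T,
\end{equation}
and, for every $t\in(0,T)$ and almost every $x$,
\begin{equation}\label{riesz}
u(t,x)=\int_{\R^N}\cP_{\ln}(t,x-y)\dd\mu(y).
\end{equation}
Conversely, if $T\le\frac N2$ and $\mu\ge0$ is a nonzero measure satisfying \eqref{adm}, then \eqref{riesz} is a positive weak solution with trace $\mu$. Finally, for every nonzero $\mu\ge0$ in $\M$,
\begin{equation}\label{dim}
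T^*(\mu)=\frac12\Big(N-\limsup_{R\to\infty}\frac{\ln\mu(B_R)}{\ln R}\Big).
\end{equation}
\end{theorem}

The value $t=T$ cannot be included in \eqref{adm}, contrary to what is stated for the trace in \cite[Section 3.4]{CV}. Indeed, for $T\le\frac N2$ the function $f=(1+|x|)^{-2T}$ satisfies \eqref{adm} but not \eqref{CVcond}.

The barrier $\frac N2$ is due to the mass of the datum, and each cancellation moves it by $\frac12$.

\begin{theorem}\label{moments}
Let $k\ge0$ be an integer and $\mu$ a signed measure with $\int(1+|y|)^k\dd|\mu|<\infty$. Assume that $\int y^\alpha\dd\mu$ vanishes for all $|\alpha|<k$, but not for all $|\alpha|=k$. Then
$$T^*(\mu)=\frac{N+k}2 .$$
Furthermore, as $t\uparrow\frac{N+k}2$,
\begin{equation}\label{rate}
(N+k-2t)\,u_\mu(t)\longrightarrow
\begin{cases}
\displaystyle\frac{2(-1)^j}{(4\pi)^{N/2}\,4^j\,j!\,\Gamma(\frac N2+j)}\int_{\R^N}|y|^{2j}\dd\mu(y)&\text{if }k=2j,\\[3mm]
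0&\text{if $k$ is odd.}
\end{cases}
\end{equation}
The convergence holds in $L^1_{loc}(\R^N)$, and locally uniformly if $\mu$ has a continuous density.
\end{theorem}

For $k=0$ this is the blow-up rate of \cite[Theorem 1.3]{CV}, where the factor $\Gamma(\frac N2)$ is omitted from the statement. A nonzero compactly supported measure has a nonzero moment, so it never generates a global solution. On the other hand, let $\cZ$ be the space of real Schwartz functions whose Fourier transform has compact support in $\R^N\setminus\{0\}$. Data in $\cZ$ generate global solutions. The table shows that every lifespan occurs; in it $a>0$, $\varphi\in C_c^\infty(\R^N)$ and $\int\varphi\neq0$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
$f$&$\ln^{-2}(e+|x|)$&$(-\Delta)^j(1+|x|^2)^{-a/2}$, $a<N$&$\partial^\alpha\varphi$&$f\in\cZ$\\\hline
$T^*(f)$&$0$&$j+\frac a2$&$\frac12(N+|\alpha|)$&$\infty$\\\hline
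\end{tabular}
\end{center}

\noindent The second column, where $j\ge0$ is an integer, uses the identity $T^*((-\Delta)^\tau f)=T^*(f)+\tau$ for $\tau\ge0$, proved in Section 3.2. Together with \eqref{dim}, this identity yields every value in $[0,\infty)$.

Our last result shows that the word ``countably'' in Definition \ref{sol}(c) is optimal.

\begin{theorem}\label{except}
Let $E\subset(0,T)$ be a Borel set. Consider the functions $u\in C^\infty([0,T)\times\R^N)$ with $u(0,\cdot)=0$ such that, for every $t\in(0,T)\setminus E$, $u(t)\in\sL$ and \eqref{eq} holds on $\{t\}\times\R^N$.

(i) If $E$ is countable, every such function vanishes identically.

(ii) If $E$ is uncountable, there is such a function $u\not\equiv0$, with $u(t)\in\cS(\R^N)$ for all $t\notin E$.
\end{theorem}

Thus uniqueness is lost if the equation is required only at almost every time, even for smooth functions.

The proof of uniqueness rests on two facts. The backward flow $(-\Delta)^\tau$ acts on $\M$, and at $\tau=1$ it is a \emph{local} operator. Together they allow us to cross the times at which the tails of $u$ are not controlled.

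Several of our tools are borrowed. The space $\M$ is a weighted version of Schwartz's integrable distributions \cite{S}. Formula \eqref{uf}, and the link between ranges of fractional powers and decay of a semigroup, are classical in operator theory \cite{Ko}. Test functions of Lizorkin type were applied to $\LL$ in \cite{L}. Our Baire category argument follows the scheme used for sets of uniqueness of trigonometric series \cite[Chapter IX]{Z}. The moment expansion of the heat flow is that of \cite{DZ}. Lemma \ref{runge} is an analogue, with a different proof, of the density theorem for $s$-caloric functions in \cite{DSV}.

Section 2 contains the weighted estimates and the properties of the backward flow. In Section 3 we prove uniqueness, then existence, and we deduce Theorems \ref{widder} and \ref{moments}. Theorem \ref{except} is proved in Section 4.

\section{Basic properties}

Positive constants are denoted by $c$. We write $G_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/4s}$, so that $e^{s\Delta}f=G_s*f$. We fix $\eta\in C_c^\infty(\R^N)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$, and set $\eta_R=\eta(\cdot/R)$. The space of smooth functions $\phi$ with $\|\phi\|_m<\infty$ for all $m$ is denoted by $\X$.

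On $\cS=\cS(\R^N)$, the operators $(-\Delta)^\tau$ and $\LL$ are the Fourier multipliers $|\xi|^{2\tau}$ and $2\ln|\xi|$. For $\LL$ this follows from \cite{CW} by density of $C_c^\infty$. On $\cZ$, the operators $(-\Delta)^\tau$, $\tau\in\R$, form a group. For $\varphi\in\cZ$ the curve $\tau\mapsto(-\Delta)^\tau\varphi$ is smooth in $\cS$, with derivative $\LL(-\Delta)^\tau\varphi$.

\subsection{Weighted estimates}

\begin{lemma}\label{conv}
For $a>0$ there is $c=c(N,a)$ such that, for $\lambda\ge1$ and $x\in\R^N$,
$$\int_{\R^N}\lambda^{-N}\Big(1+\frac{|x-y|}\lambda\Big)^{-N-a}w(y)\dd y\le c\,\frac{1+\ln\lambda}{(\lambda+|x|)^N}\le c\,(1+\ln\lambda)\,w(x).$$
\end{lemma}

\begin{proof}
Put $\varrho=\lambda+|x|$. If $|y|\ge\varrho/2$ then $w(y)\le2^N\varrho^{-N}$, so this region contributes at most $c\varrho^{-N}$. If $|y|<\varrho/2$ then $\lambda+|x-y|\ge\varrho/2$, so this region contributes at most
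$$c\lambda^a\varrho^{-N-a}\ln(1+\varrho)\le c\varrho^{-N}(\lambda/\varrho)^a\big(1+\ln\lambda+\ln(\varrho/\lambda)\big)\le c\varrho^{-N}(1+\ln\lambda).\qedhere$$
\end{proof}

\begin{lemma}\label{test}
Let $\varphi\in\cS$ and let $m\ge0$, $k\ge1$ be integers.

(i) $\|(-\Delta)^\tau\varphi\|_m\le c(N,k)\|\varphi\|_{m+2k}$ for $0\le\tau\le k$.

(ii) For each $\tau\ge0$ there are $a,c>0$ such that $|(-\Delta)^\tau\varphi(x)|\le c(1+|x|)^{-N-a}$.

(iii) Let $D_h\varphi=h^{-1}((-\Delta)^h\varphi-\varphi)$. There is a continuous seminorm $p_m$ on $\cS$ such that $\|D_h\varphi\|_m\le p_m(\varphi)$ for $0<h<1$ and $\|\LL\varphi\|_m\le p_m(\varphi)$. As $h\to0^+$, $D_h\varphi\to\LL\varphi$ uniformly, together with all derivatives.
\end{lemma}

\begin{proof}
The operators commute with derivatives, and integer powers of $-\Delta$ are differential operators. Hence it suffices to consider $m=0$ and exponents $\sigma\in(0,1)$. The singular integral formula for $(-\Delta)^\sigma$ reads
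\begin{equation}\label{frac}
(-\Delta)^\sigma\varphi(x)=\frac{c_{N,\sigma}}2\int_{B_1}\frac{2\varphi(x)-\varphi(x+z)-\varphi(x-z)}{|z|^{N+2\sigma}}\dd z+b_\sigma\varphi(x)-c_{N,\sigma}I_\sigma(x),
\end{equation}
where
$$I_\sigma(x)=\int_{B_1^c}\frac{\varphi(x+z)}{|z|^{N+2\sigma}}\dd z,\qquad
b_\sigma=\frac{4^\sigma\Gamma(\frac N2+\sigma)}{\Gamma(\frac N2)\Gamma(1-\sigma)},\qquad c_{N,\sigma}=c_N\sigma b_\sigma.$$
We have $|b_\sigma-1|\le c\sigma$ and $c_{N,\sigma}\le c\sigma(1-\sigma)$. Therefore the first term in \eqref{frac} is bounded by $c\sigma\sup_{B_1(x)}|D^2\varphi|\le c\sigma\|\varphi\|_2w(x)$.

Put $\varrho=1+|x|$. We estimate $I_\sigma$ in two ways. First, either $w(x+z)\le2^Nw(x)$, or $1+|x+z|<\varrho/2$, and in the latter case $|z|>\varrho/2$. Hence
$$|I_\sigma(x)|\le c\|\varphi\|_0\Big(\frac{w(x)}\sigma+\varrho^{-N-2\sigma}\ln(1+\varrho)\Big)\le\frac c\sigma\|\varphi\|_0\,w(x),$$
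which gives (i).

Next let $M=\sup_y(1+|y|)^{2N+2}|\varphi(y)|$. Separating $|z|\ge\varrho/2$ from $|z|<\varrho/2$, we get
$$|I_\sigma(x)|\le c\varrho^{-N-2\sigma}\|\varphi\|_{L^1}+cM\varrho^{-N-2}\le cM\varrho^{-N-2\sigma},$$
with $c$ independent of $\sigma$. This gives (ii) and the bound on $D_h\varphi$.

Finally, $h^{-1}(|\xi|^{2h}-1)$ tends to $2\ln|\xi|$ and is bounded in absolute value by $2|\ln|\xi||\,(1+|\xi|^2)$. The convergence in (iii) follows by dominated convergence in Fourier variables, and it implies the bound on $\LL\varphi$.
\end{proof}

\subsection{The backward flow}

Let $\|f\|_m^*<\infty$. The map $\varphi\mapsto(\partial^\alpha\varphi/w)_{|\alpha|\le m}$ embeds $(C_c^\infty,\|\cdot\|_m)$ isometrically in a product of copies of $C_0(\R^N)$. By the theorems of Hahn--Banach and Riesz there are Radon measures $\mu_\alpha$ such that, for $\phi\in C_c^\infty$,
\begin{equation}\label{rep}
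\ip f\phi=\sum_{|\alpha|\le m}\int_{\R^N}\partial^\alpha\phi\dd\mu_\alpha,\qquad\sum_{|\alpha|\le m}\int_{\R^N}w\dd|\mu_\alpha|\le\|f\|_m^* .
\end{equation}
We use \eqref{rep} to define $\ip f\phi$ for $\phi\in\X$. The result equals $\lim_{R\to\infty}\ip f{\eta_R\phi}$, so it does not depend on the choice of the $\mu_\alpha$. It satisfies $|\ip f\phi|\le\|f\|_m^*\|\phi\|_m$, and in particular $\M\subset\cS'$. By Lemma \ref{test}(iii) and dominated convergence,
\begin{equation}\label{dq}
\lim_{h\to0^+}\ip f{D_h\varphi}=\ip f{\LL\varphi}\qquad\text{for }\varphi\in\cS.
\end{equation}

\begin{lemma}\label{heat}
Let $\|f\|^*_m<\infty$.

(i) $e^{s\Delta}f\in\sL$ for all $s>0$, and $\|e^{s\Delta}f\|_m^*\le c\|f\|_m^*$ for $0<s\le1$.

(ii) If $f$ vanishes on $\cZ$, then $f=0$.
\end{lemma}

\begin{proof}
Since $w(x-y)\le(1+|y|)^Nw(x)$, we have $|\partial^\alpha G_s|*w\le c(s,\alpha)w$, and $G_s*w\le cw$ uniformly for $s\le1$. The first bound and \eqref{rep} give $e^{s\Delta}f\in\sL$. The second gives $\|G_s*\varphi\|_m\le c\|\varphi\|_m$, and (i) follows.

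In (ii), $\hat f$ is supported at the origin, so $f$ is a polynomial. Then $e^\Delta f$ is a polynomial with the same leading part, and it belongs to $\sL$. But $\sL$ contains no nonzero polynomial.
\end{proof}

For $g\in\M$ and $\tau\ge0$, Lemma \ref{test}(i) allows us to define a tempered distribution by
$$\ip{(-\Delta)^\tau g}\varphi=\ip g{(-\Delta)^\tau\varphi},\qquad\varphi\in\cS.$$
For integer $\tau$ this is the usual differential operator.

\begin{lemma}\label{back}
The operators $(-\Delta)^\tau$, $\tau\ge0$, form a semigroup of injective maps of $\M$ into itself. For $g\in\M$ the following hold.

(i) $\|(-\Delta)^\tau g\|^*_{m+2k}\le c(N,k)\|g\|_m^*$ for $0\le\tau\le k$.

(ii) For $\varphi\in\cS$, the function $\tau\mapsto\ip{(-\Delta)^\tau g}\varphi$ is locally Lipschitz on $[0,\infty)$. At every $\tau$ its right derivative is $\ip{(-\Delta)^\tau g}{\LL\varphi}$.

(iii) $\|e^{s\Delta}(-\Delta)^\tau g\|_{\sL}\le c(g,\tau)\,s^{-\tau}(1+\ln s)$ for $s\ge1$.
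\end{lemma}

\begin{proof}
Assertion (i) is dual to Lemma \ref{test}(i). The semigroup law and injectivity follow from Lemma \ref{heat}(ii), because the operators form a group on $\cZ$. Next,
$$\ip{(-\Delta)^{\tau+h}g-(-\Delta)^\tau g}\varphi=h\,\ip{(-\Delta)^\tau g}{D_h\varphi},$$
so (ii) follows from (i), Lemma \ref{test}(iii) and \eqref{dq}.

For (iii), we have $e^{s\Delta}(-\Delta)^\tau g(x)=\ip g{K_s(x-\cdot)}$, where
$$K_s=(-\Delta)^\tau G_s=s^{-\tau-N/2}K_1(\cdot/\sqrt s).$$
By Lemma \ref{test}(ii), $|\partial^\alpha K_s(x)|\le cs^{-\tau-N/2}(1+|x|/\sqrt s)^{-N-a}$ for $s\ge1$ and $|\alpha|\le m$. We conclude by \eqref{rep} and Lemma \ref{conv} with $\lambda=\sqrt s$.
\end{proof}

Taking $\tau=0$ in (iii) shows that $T^*(f)\ge0$ for every $f\in\M$.

\subsection{A maximum principle argument}

The definition of strong solutions provides no modulus of continuity in $x$, so integration by parts has to be justified. We use Dynkin's classical argument for identifying a pointwise generator.

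\begin{lemma}\label{point}
Let $v\in C(\R^N)\cap\sL$. Assume that $\LL v(x)$ exists as a principal value at every $x$ and is continuous. Then $\int\varphi\,\LL v\dd x=\int v\,\LL\varphi\dd x$ for all $\varphi\in C_c^\infty(\R^N)$.
\end{lemma}

\begin{proof}
Write $\LL v=Av-J*v+\rho_Nv$, where $J(z)=c_N|z|^{-N}1_{B_1^c}(z)$ and
$$Av(x)=c_N\lim_{\varepsilon\to0}\int_{\varepsilon<|z|<1}\frac{v(x)-v(x+z)}{|z|^N}\dd z.$$
Since $v\in\sL$, the function $J*v$ is continuous and $\int\varphi\,(J*v)=\int v\,(J*\varphi)$. So $Av$ is continuous, and it remains to prove that $\int\varphi Av=\int vA\varphi$.

Take $R$ with $\operatorname{supp}\varphi\subset B_{R-1}$ and put $V=\eta_Rv$. The function
$$AV(x)=\eta_R(x)Av(x)+c_N\int_{B_1}\frac{(\eta_R(x)-\eta_R(x+z))\,v(x+z)}{|z|^N}\dd z$$
is continuous with compact support. Choose $H_n\in C_c^\infty$ converging uniformly to $H=V+AV$.

On $\cS$, the operator $A$ is the multiplier $c_N\int_{B_1}(1-\cos\xi\cdot z)|z|^{-N}\dd z$. This symbol is nonnegative and smooth, with bounded derivatives of every positive order. Hence there is $V_n\in\cS$ with $V_n+AV_n=H_n$.

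The function $V-V_n$ is continuous and vanishes at infinity. Moreover $A(V-V_n)\ge0$ at a global maximum and $A(V-V_n)\le0$ at a global minimum. Therefore $\|V-V_n\|_\infty\le\|H-H_n\|_\infty\to0$. Letting $n\to\infty$ in $\int V_n(\varphi+A\varphi)=\int H_n\varphi$ gives $\int VA\varphi=\int\varphi AV$. By the choice of $R$, this is the required identity.
\end{proof}

\section{The Cauchy problem}

\subsection{Uniqueness and the initial trace}

Let $u$ be a generalized solution. We call an open interval $I\subset(0,T)$ \emph{regular} if $u(t)\in\M$ for all $t\in I$ and
\begin{equation}\label{reg}
u(r)=(-\Delta)^{t-r}u(t)\qquad\text{for all }r<t\text{ in }I.
\end{equation}
We begin with the case where the tails are under control.

\begin{lemma}\label{bounded}
If $\sup_{t\in I}\|u(t)\|_m^*<\infty$ for some $m$, then $I$ is regular.
\end{lemma}

\begin{proof}
By Lemma \ref{test}(iii) and density, the identity
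$$\ip{u(t)-u(r)}\varphi=-\int_r^t\ip{u(\tau)}{\LL\varphi}\dd\tau\qquad(r,t\in I)$$
extends from $C_c^\infty$ to $\cS$. In particular $t\mapsto\ip{u(t)}\varphi$ is continuous for $\varphi\in\cS$. If $\varphi\in\cZ$ then $\LL\varphi\in\cZ$, so this function is of class $C^1$.

Now let $\varphi\in\cZ$ and $\varphi_t=(-\Delta)^t\varphi$. The difference quotient of $t\mapsto\ip{u(t)}{\varphi_t}$ is
$$\Big\langle u(t+h),\frac{\varphi_{t+h}-\varphi_t}h\Big\rangle+\Big\langle\frac{u(t+h)-u(t)}h,\varphi_t\Big\rangle .$$
Thanks to the uniform bound on $u$, it tends to $\ip{u(t)}{\LL\varphi_t}-\ip{u(t)}{\LL\varphi_t}=0$. Hence $\ip{u(r)}{\varphi_r}=\ip{u(t)}{(-\Delta)^{t-r}\varphi_r}$. Since $\varphi_r$ is an arbitrary element of $\cZ$, Lemma \ref{heat}(ii) gives \eqref{reg}.
\end{proof}

\begin{theorem}\label{struct}
For every generalized solution, the whole interval $(0,T)$ is regular.
\end{theorem}

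\begin{proof}
Let $O$ be the union of all regular intervals and $F=(0,T)\setminus O$. By the semigroup law and a finite subdivision of $[r,t]$, each component of $O$ is regular. We have to show that $F$ is empty.

\smallskip
\noindent{\it Step 1: the endpoints of a regular interval $(a,b)$.}
If $a>0$, let $r\downarrow a$ in \eqref{reg}. Since $u$ is continuous with values in $\cD'$, Lemma \ref{back}(ii) gives
\begin{equation}\label{left}
u(a)=(-\Delta)^{t-a}u(t)\in\M\qquad\text{for }t\in(a,b).
\end{equation}
We claim that, if $b<T$ and $u(b)\in\M$, then
\begin{equation}\label{right}
u(r)=(-\Delta)^{b-r}u(b)\qquad\text{for }r\in(a,b).
\end{equation}
Fix an integer $k>b-a$. For $a<r<t<b$, \eqref{reg} and the semigroup law give
$$(-\Delta)^ku(t)=(-\Delta)^{k-(t-r)}u(r).$$
Let $t\uparrow b$. The left-hand side tends to $(-\Delta)^ku(b)$ in $\cD'$, because $(-\Delta)^k$ is a differential operator. The right-hand side converges by Lemma \ref{back}(ii). Thus
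$$(-\Delta)^{k-(b-r)}\big[(-\Delta)^{b-r}u(b)-u(r)\big]=0,$$
and \eqref{right} follows by injectivity.

\smallskip
\noindent{\it Step 2: $F$ has no isolated point.}
Suppose that $b\in F$ is isolated. Then there are regular intervals $(a,b)$ and $(b,b')$. By \eqref{left}, applied to the second one, $u(b)\in\M$. Hence \eqref{right} applies to the first one. Together these two identities show that $(a,b')$ is regular, which contradicts $b\in F$.

\smallskip
\noindent{\it Step 3: $F$ is empty.}
Suppose not. The set $F$ is closed in $(0,T)$, so it is a Baire space. The sets
$$F_m=\{t\in F:\|u(t)\|_m^*\le m\},\qquad m\ge1,$$
are closed in $F$, since $\|u(t)\|^*_m$ is a supremum of continuous functions of $t$. They cover $F$ except for countably many points, and by Step 2 each point is nowhere dense in $F$. By Baire's theorem there are an integer $m$ and an open interval $I\subset(0,T)$, of length at most $1$, such that $\emptyset\ne I\cap F\subset F_m$.

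By Step 2 we can choose $t_1<t_2<t_3$ in $I\cap F$. Every $t\in(t_1,t_3)\setminus F$ lies in a component $(a,b)$ of $O$ with $b\in I\cap F$. By \eqref{right} and Lemma \ref{back}(i),
$$\|u(t)\|_{m+2}^*\le c\,\|u(b)\|_m^*\le cm,\qquad c=c(N).$$
On $(t_1,t_3)\cap F$ we have $\|u(t)\|^*_{m+2}\le m$. So $(t_1,t_3)$ is regular by Lemma \ref{bounded}, which contradicts $t_2\in F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notions}]
If $u$ is a strong solution, then $\LL u(t)=-\partial_tu(t)$ is continuous in $x$ for each $t$. Lemma \ref{point} shows that $u$ is a generalized solution.

Let $u$ be a weak solution and $u_\varepsilon(t)=\int\theta_\varepsilon(t-r)u(r)\dd r$, where $\theta_\varepsilon$ is a standard mollifier supported in $(-\varepsilon,\varepsilon)$. Then $u_\varepsilon\in C^1((\varepsilon,T-\varepsilon);\sL)$. Taking $\zeta(r,x)=\theta_\varepsilon(t-r)\varphi(x)$, we see that $u_\varepsilon$ is a generalized solution on this interval. By Lemma \ref{bounded} it satisfies \eqref{reg}.

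At the Lebesgue points of $u:(0,T)\to\sL$, which form a set $P$ of full measure, $u_\varepsilon(t)\to u(t)$ in $\sL$. Hence $u$ satisfies \eqref{reg} for all $r<t$ in $P$. For any $r\in(0,T)$ put $\tilde u(r)=(-\Delta)^{t-r}u(t)$, with $t\in P$, $t>r$. This does not depend on $t$, and $\tilde u=u$ on $P$. By Lemma \ref{back}(ii), $\tilde u$ is a generalized solution.
\end{proof}

\subsection{Existence and lifespan}

We shall use the elementary identity, valid for $x\ne0$,
\begin{equation}\label{gamma}
\frac1{\Gamma(t)}\int_0^\infty s^{t-1}G_s(x)\dd s=
\begin{cases}\cP_{\ln}(t,x)&\text{if }0<t<\frac N2,\\ +\infty&\text{if }t\ge\frac N2.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: trace, uniqueness and necessity.}
Let $u$ be a generalized solution. By Theorem \ref{struct} and Lemma \ref{back}(ii), for each $t\in(0,T)$,
$$u(r)=(-\Delta)^{t-r}u(t)\longrightarrow f:=(-\Delta)^tu(t)\in\M\qquad\text{as }r\to0^+.$$
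Being the limit of $u(r)$, $f$ does not depend on $t$. This proves (i). Since $(-\Delta)^t$ is injective on $\M$, the trace $f$ determines $u$. By Lemma \ref{back}(iii), $T^*(f)\ge t$ for every $t<T$, that is, $T\le T^*(f)$.

\smallskip
\noindent{\it Step 2: existence.}
Let $\|f\|_m^*<\infty$ and $0<t<t'<T^*(f)$. By Lemma \ref{heat}(i), by \eqref{Tstar}, and by Lemma \ref{back}(iii) with $\tau=0$,
\begin{equation}\label{decay}
\|e^{s\Delta}f\|_m^*\le c\quad(0<s\le1),\qquad
\|e^{s\Delta}f\|_m^*\le\|e^{s\Delta}f\|_{\sL}\le cs^{-t'}\quad(s\ge1).
\end{equation}
Thus \eqref{uf}, tested against $\varphi\in\cS$, converges absolutely and defines $u_f(t)\in\M$.

For $\varphi\in\cZ$, the integral $\Gamma(t)^{-1}\int_0^\infty s^{t-1}e^{s\Delta}\varphi\dd s$ converges in $\cS$ to $(-\Delta)^{-t}\varphi$. Hence $\ip{u_f(t)}\varphi=\ip f{(-\Delta)^{-t}\varphi}$. Setting $u_f(0)=f$, we deduce from Lemma \ref{heat}(ii) that
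$$u_f(r)=(-\Delta)^{t-r}u_f(t)\qquad\text{for }0\le r<t<T^*(f).$$
By Lemma \ref{back}(ii), $u_f$ is a generalized solution with trace $f$. Moreover, for each $\varphi\in C_c^\infty$, the left derivative of $\ip{u_f(t)}\varphi$ equals $-\ip{u_f(t)}{\LL\varphi}$ at every $t$. This completes the proof of (ii).

\smallskip
\noindent{\it Step 3: regularity.}
If $f$ is a measure with $\int w\dd|f|<\infty$, we can take $m=0$ in \eqref{decay}. Then \eqref{uf} converges absolutely in $\sL$, and $u_f\in C((0,T^*(f));\sL)$ by dominated convergence. By the product rule, $u_f$ is a weak solution.

Assume now $f\in C(\R^N)\cap\sL$ and let $U(s,x)=e^{s\Delta}f(x)$. This function is continuous on $[0,\infty)\times\R^N$, with $U(0,\cdot)=f$. For $|x|\le R$ we have
$$|U|+\sqrt s\,|\nabla U|\le c_R\quad(0<s\le2),\qquad |U|+|\nabla U|\le c_Rs^{-t'}\quad(s\ge2).$$
The first bound is obtained by splitting $f$ into $f1_{B_{R+1}}$ and $f1_{B_{R+1}^c}$. The second follows from $U(s)=G_1*U(s-1)$ and \eqref{decay}.

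Consequently $u_f$ and $\partial_tu_f$ are continuous in $(0,T^*(f))\times\R^N$. For $0<\gamma<\min\{1,2t\}$, $s\le2$ and $x,x'\in B_R$ we also have $|U(s,x)-U(s,x')|\le c_Rs^{-\gamma/2}|x-x'|^\gamma$, so $u_f(t)$ is locally $\gamma$-H\"older continuous. Hence the integral defining $\LL u_f(t)$ converges absolutely and is continuous in $x$. By Lemma \ref{point} and Step 2, it equals $-\partial_tu_f(t)$ everywhere.

Finally, as $t\to0^+$ we have $1/\Gamma(t)\to0$ and $\Gamma(t)^{-1}\int_0^\delta s^{t-1}\dd s\to1$ for every $\delta>0$. Thus $u_f(t)\to f$ locally uniformly, and (iii) is proved.

\smallskip
\noindent{\it Step 4: proof of (iv).}
For $s\ge1$ and $T\le\frac N2$ we have $(\sqrt s+|y|)^{-N}\le s^{-T}(1+|y|)^{2T-N}$. By Lemma \ref{conv},
$$\|e^{s\Delta}f\|_{\sL}\le\big\|e^{s\Delta}|f|\big\|_{\sL}\le cs^{-T}(1+\ln s)\int_{\R^N}(1+|y|)^{2T-N}\dd|f|(y).$$
Therefore $T^*(f)\ge T^*(|f|)\ge T$. The convergence of \eqref{uf} for $|f|$ justifies Fubini's theorem, and \eqref{gamma} gives $u_f(t)=\cP_{\ln}(t,\cdot)*f$.
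\end{proof}

Steps 1 and 2 show that $T^*(f)=\sup\{t\ge0:f\in(-\Delta)^t\M\}$. By the semigroup law and injectivity, it follows that $T^*((-\Delta)^\tau f)=T^*(f)+\tau$ for all $\tau\ge0$.

\begin{proof}[Proof of Corollary \ref{uniq}]
Both solutions are generalized solutions by Proposition \ref{notions}. If they agree at one time, they have the same trace by Theorem \ref{main}(i). We conclude by Theorem \ref{main}(ii).
\end{proof}

\subsection{Nonnegative solutions}

\begin{proof}[Proof of Theorem \ref{widder}]
By Proposition \ref{notions}, $u$ is a generalized solution, and $u(t)\ge0$ for all $t$ by continuity. By Theorem \ref{main}, $u=u_\mu$, where $\mu\in\M$ is a nonzero nonnegative distribution, hence a measure. The functions $\eta_R(x)(1+|x|^2)^{-N/2}$, $R\ge1$, are bounded in each norm $\|\cdot\|_m$. Testing $\mu$ against them gives $\int w\dd\mu<\infty$.

By Theorem \ref{main}(iii), for each $t<T$ the integral \eqref{uf} is finite for almost every $x$. Since $\mu\ge0$ and $\mu\ne0$, Tonelli's theorem and \eqref{gamma} force $t<\frac N2$ and give \eqref{riesz}. At a point $x$ where \eqref{riesz} is finite we have $|x-y|\le(1+|x|)(1+|y|)$, and \eqref{adm} follows. The converse is Theorem \ref{main}(iii)--(iv), applied on each interval $(0,T')$ with $T'<T$.

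These two implications show that, for a nonzero $\mu\ge0$ in $\M$,
$$T^*(\mu)=\sup\Big\{t\in[0,\tfrac N2):\int_{\R^N}(1+|y|)^{2t-N}\dd\mu(y)<\infty\Big\}.$$
Let $d\in[0,N]$ be the upper limit in \eqref{dim}. By a dyadic decomposition, the integral is finite if $N-2t>d$. It is infinite if $0<N-2t<d$, because it is at least $(1+R)^{2t-N}\mu(B_R)$ for all $R$. This proves \eqref{dim}.
\end{proof}

\subsection{Data with vanishing moments}

\begin{proof}[Proof of Theorem \ref{moments}]
Put $t_k=\frac{N+k}2$ and
$$H_s(x)=s^{t_k}(e^{s\Delta}\mu)(\sqrt s\,x)=s^{k/2}\int_{\R^N}G_1\Big(x-\frac y{\sqrt s}\Big)\dd\mu(y).$$
By Taylor's formula with integral remainder,
$$\Big\|G_1(\cdot-z)-\sum_{|\alpha|\le k}\frac{(-z)^\alpha}{\alpha!}\partial^\alpha G_1\Big\|_{L^1\cap L^\infty}\le c|z|^k\min\{1,|z|\}.$$
The moments of order less than $k$ vanish. Hence, by dominated convergence, as $s\to\infty$,
$$H_s\longrightarrow H:=(-1)^k\sum_{|\alpha|=k}\frac{\partial^\alpha G_1}{\alpha!}\int_{\R^N}y^\alpha\dd\mu(y)\qquad\text{in }L^1\cap L^\infty.$$
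We have $H\not\equiv0$, since its Fourier transform is a nonzero polynomial times a Gaussian. A change of variables gives
$$s^{t_k}\|e^{s\Delta}\mu\|_{\sL}=\int_{\R^N}\frac{|H_s(x)|}{(s^{-1/2}+|x|)^N}\dd x.$$
For $s\ge1$ this quantity lies between $\|H_s\|_{\sL}$ and $c(1+\ln s)\|H_s\|_{L^\infty}+\|H_s\|_{L^1}$. Therefore $T^*(\mu)=t_k$.

Next, $s^{t_k}e^{s\Delta}\mu(x)=H_s(x/\sqrt s)\to H(0)$ locally uniformly in $x$. The probability measures $(t_k-t)s^{t-t_k-1}\dd s$ on $(1,\infty)$ give vanishing mass to each bounded interval as $t\uparrow t_k$. So
$$(t_k-t)\int_1^\infty s^{t-1}e^{s\Delta}\mu\dd s\longrightarrow H(0)\qquad\text{locally uniformly.}$$
The integral over $(0,1)$ remains bounded in $\sL$. If $\mu$ has a continuous density it also remains locally uniformly bounded, by Step 3 of the proof of Theorem \ref{main}. Thus $(N+k-2t)u_\mu(t)\to2H(0)/\Gamma(t_k)$.

Finally, $H(0)$ is the integral against $\mu$ of the term of degree $k$ in the Taylor series of $G_1$ at the origin. This term is $0$ for odd $k$, and it is $(4\pi)^{-N/2}(-|y|^2/4)^j/j!$ for $k=2j$. This gives \eqref{rate}.
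\end{proof}

\section{Exceptional sets of times}

For $g\in\cZ$, the function $v_g(t,x)=(-\Delta)^{-t}g(x)$ is smooth and solves \eqref{eq} in the whole of $\R\times\R^N$, with $v_g(t)\in\cS$ for all $t$. On short time intervals these solutions approximate any smooth function.

\begin{lemma}\label{runge}
If $I$ is an open interval of length at most $1$, then $\{v_g:g\in\cZ\}$ is dense in $C^\infty(I\times\R^N)$ for the topology of locally uniform convergence of all derivatives.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem it suffices to show that a distribution $\Lambda$ with compact support in $I\times\R^N$ which annihilates all the $v_g$ is zero. Taking real and imaginary parts, we may use any $g$ with $\hat g\in C_c^\infty(\R^N\setminus\{0\})$. Hence
$$\ip\Lambda{|\xi|^{-2t}e^{ix\cdot\xi}}=0\qquad\text{for all }\xi\in\R^N\setminus\{0\}.$$
For a unit vector $\omega$, the entire function $z\mapsto\ip\Lambda{\exp(-2zt+ie^zx\cdot\omega)}$ therefore vanishes on $\R$, and so on $\mathbb C$. Given $\xi\ne0$ and $n\in\mathbb Z$, take $z=\ln|\xi|+i\pi n$ and $\omega=(-1)^n\xi/|\xi|$. Then $e^z\omega=\xi$, and we obtain
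\begin{equation}\label{mono}
\ip\Lambda{e^{-2\pi int}\,|\xi|^{-2t}e^{ix\cdot\xi}}=0\qquad\text{for all }n\in\mathbb Z.
\end{equation}

Let $\theta\in C_c^\infty(I)$ be equal to $1$ near the projection of $\operatorname{supp}\Lambda$ on the time axis, and let $\lambda\in\R$. On $I$, the function $\theta(t)|\xi|^{2t}e^{i\lambda t}$ agrees with a smooth $1$-periodic function, whose Fourier series converges in $C^\infty$. By \eqref{mono}, $\ip\Lambda{e^{i\lambda t+ix\cdot\xi}}=0$. Thus the Fourier transform of $\Lambda$ vanishes for $\xi\neq0$. Since it is continuous, $\Lambda=0$.
\end{proof}

The bound on the length is sharp, because $-\Delta v_g(t+1)=v_g(t)$.

\begin{proof}[Proof of Theorem \ref{except}]
(i) By Lemma \ref{point}, $u$ is a generalized solution with trace $0$. Hence $u\equiv0$ by Theorem \ref{main}.

(ii) An uncountable Borel subset of $\R$ contains a homeomorphic copy $K$ of the Cantor set \cite[Theorem 13.6]{Ke}. Passing to a small piece of it, we may assume that $a=\min K$ and $b=\max K$ satisfy $b-a<1$. Let $J_1,J_2,\dots$ be the components of $(a,b)\setminus K$. Since $K$ has no isolated point, their closures are pairwise disjoint and contained in $(a,b)$.

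Fix a nonzero $g_0\in\cZ$, and $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,a]$ and $\theta=1$ on $[b,\infty)$. Put $u_0=\theta(t)v_{g_0}$. Suppose that $u_{n-1}\in C^\infty(\R\times\R^N)$ has been constructed. Choose $\chi_n\in C_c^\infty((a,b))$ equal to $1$ on $J_n$ and to $0$ on $J_1\cup\dots\cup J_{n-1}$. By Lemma \ref{runge} with $I=(a,b)$, there is $g_n\in\cZ$ such that
$$u_n:=u_{n-1}+\chi_n(t)\,(v_{g_n}-u_{n-1})\qquad\text{satisfies}\qquad\|u_n-u_{n-1}\|_{C^n(\R\times\overline{B_n})}\le2^{-n}.$$
The sequence $(u_n)$ converges, locally uniformly with all derivatives, to some $u\in C^\infty(\R\times\R^N)$. By construction,
$$u=0\ \text{ for }t\le a,\qquad u=v_{g_n}\ \text{ for }t\in J_n,\qquad u=v_{g_0}\ \text{ for }t\ge b.$$
Therefore $u(t)\in\cS$ and the equation holds at every time $t\notin K$, in particular at every $t\notin E$. Since $0<a<b<T$, we have $u(0,\cdot)=0$ and $u(b,\cdot)\not\equiv0$.
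\end{proof}

\end{document}
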